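\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\ci}{\mathrm{i}}
\newcommand{\ce}{\mathrm{e}}
\newcommand{\cd}{\mathrm{d}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\title{\textbf{A short proof of the local time penalization theorems
for recurrent L\'evy processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main results of Takeda--Yano on the renormalized
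zero resolvent of a recurrent L\'evy process and on its local time
penalizations, under the same hypotheses. One averaging lemma yields both the
existence of the renormalized zero resolvent and its slope at infinity. The
limit martingales are obtained by stopping Tanaka's martingale, and the
exponential, hitting time and two-point hitting time clocks are then treated
together. No excursion measure is used.
\end{abstract}
{\small Keywords and phrases: L\'evy process; renormalized zero resolvent;
local time; penalization}

\section{Introduction}
Roynette--Vallois--Yor~\cite{RVY} weighted the Wiener measure by a function
$f(L_s)$ of the local time at zero, normalized it, and let $s\to\infty$.
Up to time $t$, their limit law has a density proportional to
$|B_t|f(L_t)+\int_{L_t}^\infty f(u)\,\cd u$. Yano--Yano--Yor~\cite{YYY}
obtained the analogue for symmetric stable processes. For diffusions,
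Profeta--Yano--Yano~\cite{PYY} replaced $s$ by a family of random times
tending to infinity, called a \emph{clock}.

Takeda--Yano~\cite{TY} carried out the clock approach for L\'evy processes.
The function $|x|$ is then replaced by the renormalized zero resolvent $h$.
One has to show that $h$ exists, to find the behavior of its increments at
infinity, and to deduce the limit law for each clock. This paper shortens the
argument. Only the textbook facts stated in Section~\ref{Sec:prelim} are used
without proof.

\subsection{Main results}
Let $X$ be a real L\'evy process, started at $x$ under $\bP_x$, with its usual
augmented filtration $(\cF_t)$. Put $\bP=\bP_0$ and write $\bP_x[\cdot]$ for
expectations. Define $\varPsi$ by
$\bP[\ce^{\ci\lambda X_t}]=\ce^{-t\varPsi(\lambda)}$.
\emph{In the whole paper, $X$ is recurrent and satisfies}
\begin{equation}\tag{\textbf{A}}\label{A}
 \int_0^\infty\frac{\cd\lambda}{|q+\varPsi(\lambda)|}<\infty
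 \qquad\text{for every } q>0.
\end{equation}
Let $r_q$ be the continuous $q$-resolvent density, $L$ the local time at zero,
$T_A=\inf\{t>0\colon X_t\in A\}$ and $T_a=T_{\{a\}}$. We set
\[
 h_q(x)=r_q(0)-r_q(-x),\qquad m^2=\bP[X_1^2]\in(0,\infty],
\]
with the convention $1/\infty=0$.

\begin{Thm}\label{Thm:exist}
As $q\to0+$, the functions $h_q$ converge uniformly on compacts to a finite,
continuous and subadditive function $h$. When $m^2<\infty$, the limit is given
by the absolutely convergent integral
\begin{equation}\label{eq:repre}
 h(x)=\frac1\pi\int_0^\infty
 \Re\Big(\frac{1-\ce^{\ci\lambda x}}{\varPsi(\lambda)}\Big)\,\cd\lambda.
\end{equation}
\end{Thm}

\begin{Thm}\label{Thm:slope}
We have $h(x)/|x|\to1/m^2$ as $|x|\to\infty$, and
\begin{equation}\label{eq:slope}
 \lim_{y\to\pm\infty}\{h(x+y)-h(y)\}=\pm\frac{x}{m^2},\qquad x\in\bR.
\end{equation}
\end{Thm}

Both theorems are proved in Section~\ref{Subsec:pf-h}. For
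$\gamma\in[-1,1]$ and an integrable Borel function
$f\colon[0,\infty)\to[0,\infty)$, put
\[
 h^{(\gamma)}(x)=h(x)+\frac{\gamma x}{m^2},\qquad
 M^{(\gamma)}_t=M^{(\gamma,f)}_t
 =h^{(\gamma)}(X_t)f(L_t)+\int_{L_t}^\infty f(u)\,\cd u.
\]

\begin{Thm}\label{Thm:mart}
The function $h^{(\gamma)}$ is non-negative, and $M^{(\gamma)}$ is a
non-negative $((\cF_t),\bP_x)$-martingale for every $x\in\bR$.
\end{Thm}

The proof is in Section~\ref{Sec:mart}. We consider three clocks $\tau$, each
with its own limit and its own value of $\gamma$:
\begin{enumerate}
\item $\tau=\bm e_q$, an independent exponential time of rate $q\to0+$, and
$\gamma=0$;
\item $\tau=T_a$ with $a\to\pm\infty$, and $\gamma=\pm1$;
\item $\tau=T_{\{a,-b\}}$ with $a,b\to\infty$ and
$\frac{b-a}{a+b}\to\gamma\in[-1,1]$.
\end{enumerate}

\begin{Thm}\label{Thm:penal}
Let $f$ be as above, $x\in\bR$ and $t\ge0$. Put $c_\tau=\bP[L_\tau]$ and
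\[
 N^\tau_t=c_\tau\bP_x[f(L_\tau);\,t<\tau\,|\,\cF_t],\qquad
 M^\tau_t=c_\tau\bP_x[f(L_\tau)\,|\,\cF_t].
\]
Along each of the three clocks, $N^\tau_t$ and $M^\tau_t$ converge to
$M^{(\gamma)}_t$, $\bP_x$-a.s.\ and in $\cL^1(\bP_x)$. Hence, when
$M^{(\gamma)}_0>0$, every bounded $\cF_t$-measurable $F_t$ satisfies
\begin{equation}\label{eq:penal}
 \frac{\bP_x[F_tf(L_\tau)]}{\bP_x[f(L_\tau)]}\longrightarrow
 \bP_x\bigg[F_t\frac{M^{(\gamma)}_t}{M^{(\gamma)}_0}\bigg].
\end{equation}
\end{Thm}

The proof is in Section~\ref{Subsec:pf-penal}, which also specifies the
versions of the conditional expectations. The choice $f=1_{\{0\}}$
in~\eqref{eq:penal} gives the conditioning to avoid zero: if
$h^{(\gamma)}(x)>0$, then
\[
 \bP_x[F_t\,|\,\tau<T_0]\longrightarrow
 \bP_x[F_t\,h^{(\gamma)}(X_t);\,t<T_0]\,/\,h^{(\gamma)}(x).
\]

\begin{Rem}
These statements cover all the main results of~\cite[Section 1.1]{TY},
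together with the exponential clock. We do not discuss the later sections
of~\cite{TY} on inverse local time clocks, $\sigma$-finite measures and
transient processes.

In~\cite{TY}, the ratio in (iii) is printed as $\frac{a-b}{a+b}$. We use the
sign as corrected by Iba--Yano~\cite{IY}. It can be checked on Brownian
motion, where $c_\tau\bP_x(\tau<T_0)=\frac{2b}{a+b}\,x$ for $0<x<a$.
\end{Rem}

\subsection{Backgrounds of the proof}
The existence of $h$ is due to Salminen--Yor~\cite{SY} in the symmetric case.
Pant\'{\i}~\cite{P} and Tsukada~\cite{T}, among others, treated asymmetric
processes under additional integrability conditions. Takeda--Yano~\cite{TY},
inspired by the random walk theory of Spitzer~\cite[Chapter VII]{Sp} and
Port--Stone, removed these conditions. Recent papers such as
Iba--Rivero~\cite{IR} and Zhao~\cite{Z} quote Theorems~\ref{Thm:exist}
and~\ref{Thm:slope} from~\cite{TY}.

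We keep several ingredients of these works, and prove them again below: the
subadditivity of $h_q$ from~\cite{P}; the majorant $H$ and Tanaka's martingale
from~\cite{SY,T}; second differences, a telescoping sum and the
estimate~\eqref{eq:omega} from~\cite{TY}; and the law of $L_\tau$ and the use
of Scheff\'e's lemma from~\cite{PYY,TY}. The simplifications are the
following.
\begin{enumerate}
\item An increment of $h_q$ may be replaced by its average under \emph{any}
probability measure (Lemma~\ref{Lem:average}), and we choose a measure for
which the average is explicit. This removes the diagonal argument, the
separate Fourier asymptotics of $h(x)/|x|$, and Jordan's theorem on Dirichlet
integrals, all used in~\cite{TY}. For $m^2<\infty$, our choice is modeled on
the stationary delay distribution of renewal theory.
\item In~\cite{TY}, Theorem~\ref{Thm:mart} comes out of $\cL^1$ estimates for
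two different clocks. We prove it first, by optional stopping, so that no such
estimate is needed. Deriving martingales of this form from Tanaka's formula is
classical for Brownian motion; see Az\'ema--Yor~\cite{AY} and
Revuz--Yor~\cite[Section VI.4]{RY}.
\item The two-point clock is reduced to a convex combination of one-point
clocks; see~\eqref{eq:convex}. This replaces the explicit formulae for
$\bP[L_{T_a\wedge T_b}]$ and for three-point hitting probabilities. Combining
translates of $h$ to get a function constant on a set is an idea from the
theory of equilibrium measures; compare~\cite{Sp,IR}.
\end{enumerate}

\subsection{Organization}
Section~\ref{Sec:prelim} collects standard facts. Section~\ref{Sec:h} deals
with $h$, Section~\ref{Sec:mart} with the martingales, and
Section~\ref{Sec:penal} with the clocks. Section~\ref{Sec:app} is an appendix,
not needed for the theorems, on~\eqref{eq:repre} when $m^2=\infty$.

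\section{Preliminaries}\label{Sec:prelim}
Integrals without limits are over $\bR$, and we often write $\varPsi$ for
$\varPsi(\lambda)$.

\subsection{Characteristic exponent and resolvent}
Let $\sigma^2$ be the Gaussian coefficient of $X$ and $\nu$ its L\'evy measure.
Then $m^2$ is finite if and only if $\int z^2\nu(\cd z)$ is. In that case
recurrence forces $\bP[X_1]=0$, so that $X$ is a martingale and
\begin{equation}\label{eq:LK}
 \varPsi(\lambda)=\frac{\sigma^2\lambda^2}{2}
 +\int(1-\ce^{\ci\lambda z}+\ci\lambda z)\,\nu(\cd z).
\end{equation}
In either case $m^2=\sigma^2+\int z^2\nu(\cd z)$; see~\cite[Sections 25
and 36]{Sato}.

The $q$-resolvent measure has Fourier transform $1/(q+\varPsi)$.
By~\eqref{A} and Fourier inversion, it has a bounded continuous density, and
\begin{equation}\label{eq:fourier}
 r_q(x)=\frac1{2\pi}\int\frac{\ce^{-\ci\lambda x}}{q+\varPsi}\,\cd\lambda,
 \qquad
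 h_q(x)=\frac1{2\pi}\int\frac{1-\ce^{\ci\lambda x}}{q+\varPsi}\,\cd\lambda.
\end{equation}
As $1/(1+\varPsi)$ is the characteristic function of a density, $\varPsi$
vanishes only at $0$, and $|\varPsi|\to\infty$ at infinity. Apply Fatou's lemma
to $\Re\varPsi=\sigma^2\lambda^2/2+\int(1-\cos\lambda z)\,\nu(\cd z)$ divided
by $\lambda^2$, and then use~\eqref{A}. This gives
\begin{equation}\label{eq:psi}
 \limsup_{\lambda\to0}\frac{\lambda^2}{|\varPsi|}\le\frac2{m^2},
 \qquad \int\frac{1\wedge\lambda^2}{|\varPsi|}\,\cd\lambda<\infty.
\end{equation}
Since $\Re\varPsi\ge0$, we also have $|q+\varPsi|\ge\max\{q,|\varPsi|\}$.

\subsection{Hitting times and local time}
We use the following consequences of the boundedness and continuity of $r_q$;
see~\cite[Corollary II.18, Theorem II.19, Chapters IV and V]{B}. Each point is
regular for itself, the local time $L$ is a continuous additive functional,
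and
\begin{equation}\label{eq:laplace}
 \bP_x[\ce^{-qT_a}]=\frac{r_q(a-x)}{r_q(0)},\qquad
 \bP_x\Big[\int_0^\infty\ce^{-qs}\,\cd L_s\Big]=r_q(-x).
\end{equation}
The stopping times $\eta_l=\inf\{t\colon L_t>l\}$, $l\ge0$, satisfy
$\{L_t\le l\}=\{t\le\eta_l\}$. Almost surely $\eta_0=T_0$, and
$(X_{\eta_l},L_{\eta_l})=(0,l)$ on $\{\eta_l<\infty\}$.

For a finite stopping time $S$, the strong Markov property
and~\eqref{eq:laplace} give
\begin{equation}\label{eq:dynkin}
 r_q(-x)=\bP_x\Big[\int_0^S\ce^{-qs}\,\cd L_s\Big]
 +\bP_x[\ce^{-qS}r_q(-X_S)].
\end{equation}
Finally,
\begin{equation}\label{eq:rq}
 r_q(0)\to\infty\quad\text{and}\quad qr_q(0)\to0\qquad\text{as } q\to0+.
\end{equation}
Indeed, $2r_q(0)\ge\int_{-1}^1r_q(x)\,\cd x$, which diverges by recurrence.
The second limit follows from~\eqref{eq:fourier} by dominated convergence, as
$|q/(q+\varPsi)|\le1\wedge|\varPsi|^{-1}$ for $q\le1$.

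\section{The renormalized zero resolvent}\label{Sec:h}
\subsection{Key lemmas}
Define
\[
 H(x)=\frac1\pi\int\frac{1-\cos\lambda x}{|\varPsi|}\,\cd\lambda.
\]
By~\eqref{eq:psi}, $H$ is finite and continuous, with $H(0)=0$. Recall that
\begin{equation}\label{eq:abs}
 \frac1\pi\int\frac{1-\cos\lambda x}{\lambda^2}\,\cd\lambda=|x|.
\end{equation}
If $m^2=\infty$, then for each $\varepsilon>0$ we have
$1/|\varPsi|\le\varepsilon/\lambda^2$ near $0$, whence
$H(x)\le\varepsilon|x|+C_\varepsilon$. So $H(x)=o(|x|)$ at infinity in that
case.

\begin{Lem}\label{Lem:bound}
Each $h_q$ is non-negative and subadditive, and
\begin{equation}\label{eq:bound}
 |h_q(x+y)-h_q(y)|\le H(x),\qquad x,y\in\bR.
\end{equation}
\end{Lem}

\begin{proof}
We have $h_q=r_q(0)(1-v)$, where $v(x)=\bP_x[\ce^{-qT_0}]\in[0,1]$. One way to
reach $0$ from $x+y$ is to visit $y$ first. Thus
$v(x+y)\ge v(x)v(y)\ge v(x)+v(y)-1$, which is subadditivity. It follows that
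the left side of~\eqref{eq:bound} is at most $h_q(x)+h_q(-x)$, and this is at
most $H(x)$ by~\eqref{eq:fourier}.
\end{proof}

\begin{Lem}[averaging]\label{Lem:average}
Fix $x\in\bR$ and put $D_q(y)=h_q(x+y)-h_q(y)$. For every probability measure
$\mu$ on $\bR$, the finite limit
\[
 R_\mu(y)=\lim_{q\to0+}\Big\{D_q(y)-\int D_q(y+z)\,\mu(\cd z)\Big\}
\]
exists for all $y$, and $R_\mu(y)\to0$ as $|y|\to\infty$.
\end{Lem}

\begin{proof}
By~\eqref{eq:fourier},
\[
 D_q(y)-D_q(y+z)=\frac1{2\pi}\int\ce^{\ci\lambda y}\,
 \frac{(1-\ce^{\ci\lambda x})(1-\ce^{\ci\lambda z})}{q+\varPsi}\,\cd\lambda.
\]
For fixed $z$, the numerator is $O(1\wedge\lambda^2)$. By~\eqref{eq:psi}, the
right side converges as $q\to0+$ to the Fourier transform of an integrable
function. This tends to $0$ as $|y|\to\infty$ by the Riemann--Lebesgue lemma.
By~\eqref{eq:bound}, the left side is bounded by $2H(x)$ for all $q$, $y$ and
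$z$. Hence both limits may be taken under the integral in $\mu(\cd z)$.
\end{proof}

The next lemma supplies the measure to be used when the variance is finite.

\begin{Lem}\label{Lem:finite}
Let $m^2<\infty$. Then the integral in~\eqref{eq:repre} converges absolutely
and is the limit of $h_q(x)$. Moreover, there is a probability measure $\mu$
such that
\begin{equation}\label{eq:exact}
 \lim_{q\to0+}\int\{h_q(x+z)-h_q(z)\}\,\mu(\cd z)=\frac{|x|}{m^2}
 \qquad\text{for all } x\in\bR.
\end{equation}
\end{Lem}

\begin{proof}
Let $\mu$ be the law of $UV$, where $U$ and $V$ are independent, $U$ has
density $2(1-u)$ on $[0,1]$, and $V$ has law
$\{\sigma^2\delta_0(\cd z)+z^2\nu(\cd z)\}/m^2$. Taylor's formula
\[
 1-\ce^{\ci\lambda z}+\ci\lambda z
 =\lambda^2z^2\int_0^1(1-u)\ce^{\ci\lambda uz}\,\cd u
\]
and~\eqref{eq:LK} show that its characteristic function is
\begin{equation}\label{eq:muhat}
 \widehat\mu(\lambda)=\frac{2\varPsi(\lambda)}{m^2\lambda^2}.
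\end{equation}
By~\eqref{eq:fourier} and Fubini's theorem, $h_q(x)$ and the integral
in~\eqref{eq:exact} both have the form
\begin{equation}\label{eq:form}
 \frac1\pi\int_0^\infty
 \{(1-\cos\lambda x)\Re w_q+\sin(\lambda x)\Im w_q\}\,\cd\lambda,
\end{equation}
with $w_q=1/(q+\varPsi)$ and $w_q=\widehat\mu/(q+\varPsi)$ respectively. Write
$\omega=\Im\varPsi$. In both cases
\[
 |w_q|\le1/|\varPsi|,\qquad |\Im w_q|\le|\omega|/|\varPsi|^2.
\]
For the second choice of $w_q$, the last bound holds because~\eqref{eq:muhat}
gives
$|\Im w_q|=\frac{|\widehat\mu|}{|\varPsi|}\cdot\frac{q|\omega|}{|q+\varPsi|^2}$.
By~\eqref{eq:psi}, the integrand in~\eqref{eq:form} is therefore
$O(1/|\varPsi|)$ on $[1,\infty)$ and $O(1+|\omega|/\lambda^3)$ on $(0,1)$,
uniformly in $q$. These bounds are integrable, since
$\omega=\int(\lambda z-\sin\lambda z)\,\nu(\cd z)$ implies
\begin{equation}\label{eq:omega}
 \int_0^\infty\frac{|\omega|}{\lambda^3}\,\cd\lambda
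 \le\int z^2\,\nu(\cd z)\int_0^\infty\frac{\xi-\sin\xi}{\xi^3}\,\cd\xi<\infty.
\end{equation}
So we may let $q\to0+$ under the integral in~\eqref{eq:form}. The first choice
of $w_q$ gives~\eqref{eq:repre}. The second tends to $2/(m^2\lambda^2)$, and
gives~\eqref{eq:exact} by~\eqref{eq:abs}.
\end{proof}

\subsection{Proofs of Theorems~\ref{Thm:exist} and~\ref{Thm:slope}}
\label{Subsec:pf-h}
\begin{proof}
Fix $x$, and note that $D_q(0)=h_q(x)$. We first show that
$D(y)=\lim_{q\to0+}D_q(y)$ exists and tends to $\pm x/m^2$ as $y\to\pm\infty$.

If $m^2<\infty$, take $\mu$ from Lemma~\ref{Lem:finite}.
Subtracting~\eqref{eq:exact} at $y$ from~\eqref{eq:exact} at $x+y$, and using
Lemma~\ref{Lem:average}, we get
\[
 D(y)=\frac{|x+y|-|y|}{m^2}+R_\mu(y)\longrightarrow\pm\frac x{m^2}
 \qquad\text{as } y\to\pm\infty.
\]

If $m^2=\infty$, take $\mu_n=\frac1n\sum_{k=0}^{n-1}\delta_{kx}$. The average
telescopes:
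\[
 \Big|\int D_q(y+z)\,\mu_n(\cd z)\Big|=\frac{|h_q(y+nx)-h_q(y)|}{n}
 \le\frac{H(nx)}n=:\varepsilon_n.
\]
By Lemma~\ref{Lem:average}, the upper and lower limits of $D_q(y)$ as $q\to0+$
lie within $\varepsilon_n$ of $R_{\mu_n}(y)$. Since $\varepsilon_n\to0$, the
limit $D(y)$ exists. Moreover, $\limsup_{|y|\to\infty}|D(y)|\le\varepsilon_n$
for every $n$, so $D(y)\to0$.

This proves the existence of $h$ and~\eqref{eq:slope}, while~\eqref{eq:repre}
is part of Lemma~\ref{Lem:finite}. The family $(h_q)$ is equicontinuous
by~\eqref{eq:bound}, so the convergence is uniform on compacts and $h$ is
continuous. Subadditivity and~\eqref{eq:bound} pass to the limit.
Finally,~\eqref{eq:slope} gives $h(\pm(n+1))-h(\pm n)\to1/m^2$, whence
$h(\pm n)/n\to1/m^2$. As $h(x)-h(\lfloor x\rfloor)$ is bounded,
$h(x)/|x|\to1/m^2$.
\end{proof}

\section{Martingale property of $M^{(\gamma)}$}\label{Sec:mart}
\begin{Lem}\label{Lem:tanaka}
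The process $h(X_t)-L_t$ is a martingale under every $\bP_x$.
\end{Lem}

\begin{proof}
For $S=t$, the identity~\eqref{eq:dynkin} reads
\[
 \ce^{-qt}\bP_x[h_q(X_t)]
 =h_q(x)+\bP_x\Big[\int_0^t\ce^{-qs}\,\cd L_s\Big]-(1-\ce^{-qt})r_q(0).
\]
The last term tends to $0$ as $q\to0+$, by~\eqref{eq:rq}. On the left side,
$0\le h_q(X_t)\le H(x)+H(X_t-x)$ by Lemma~\ref{Lem:bound}, and
\[
 \bP_x[H(X_t-x)]
 =\frac1\pi\int\frac{\Re(1-\ce^{-t\varPsi})}{|\varPsi|}\,\cd\lambda
 \le\frac1\pi\int\Big(t\wedge\frac2{|\varPsi|}\Big)\,\cd\lambda<\infty.
\]
Letting $q\to0+$, we obtain $\bP_x[h(X_t)]=h(x)+\bP_x[L_t]<\infty$ for all $x$
and $t$. The lemma now follows from the Markov property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:mart}]
Letting $y\to\pm\infty$ in $h(x)\ge h(x+y)-h(y)$ gives $h(x)\ge|x|/m^2$. Thus
$h^{(\gamma)}\ge0$.

Since $X$ is a martingale when $m^2<\infty$, Lemma~\ref{Lem:tanaka} shows that
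$Y_t=h^{(\gamma)}(X_t)-L_t$ is a right-continuous martingale. For
$f=1_{[0,l]}$ we have
\[
 M^{(\gamma,f)}_t=(l+Y_t)1_{\{t\le\eta_l\}}=l+Y_{t\wedge\eta_l},
\]
because $Y_{\eta_l}=-l$ on $\{\eta_l<\infty\}$. This is a martingale by
optional stopping.

Now let $s\le t$ and $\Lambda\in\cF_s$. The two Borel measures
\[
 B\mapsto\bP_x[M^{(\gamma,1_B)}_t;\Lambda],\qquad
 B\mapsto\bP_x[M^{(\gamma,1_B)}_s;\Lambda]
\]
on $[0,\infty)$ give the same finite mass to each interval $[0,l]$, so they
coincide. Integrating a general $f$ against them yields
$\bP_x[M^{(\gamma,f)}_t;\Lambda]=\bP_x[M^{(\gamma,f)}_s;\Lambda]$. The case
$s=0$ shows that $M^{(\gamma,f)}_t$ is integrable.
\end{proof}

\section{Local time penalization with the three clocks}\label{Sec:penal}
\subsection{The law of the local time at the clock}
Let $\tau$ be $\bm e_q$, or $T_A$ for a non-empty finite set
$A\subset\bR\setminus\{0\}$. It is a.s.\ finite, because
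$\bP_x[\ce^{-qT_a}]=1-h_q(x-a)/r_q(0)\to1$ as $q\to0+$. It also has no memory:
for a stopping time $S$, given $\cF_S$ and the event $\{S<\tau\}$, the variable
$L_\tau-L_S$ has the law of $L_\tau$ under $\bP_{X_S}$. Taking $S=T_0$ gives
$\bP_x[L_\tau]=c_\tau\bP_x(T_0<\tau)$. So, provided that $c_\tau<\infty$,
\begin{equation}\label{eq:phi}
 \varphi_\tau(x):=c_\tau\bP_x(\tau\le T_0)=\bP[L_\tau]-\bP_x[L_\tau].
\end{equation}

\begin{Lem}\label{Lem:phi}
For each of the three clocks, $c_\tau$ is finite, $c_\tau\to\infty$, and
$\varphi_\tau(x)\to h^{(\gamma)}(x)$ for every $x\in\bR$.
\end{Lem}

\begin{proof}
For $\tau=\bm e_q$, we have $\bP_x[L_\tau]=r_q(-x)$. Thus $c_\tau=r_q(0)$ and
$\varphi_\tau=h_q$, and the claims are already proved.

For the other two clocks, $\tau\to\infty$ along every path, since paths are
locally bounded. Fatou's lemma gives
$\liminf c_\tau\ge\bP[L_\infty]\ge\sup_qr_q(0)=\infty$.

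To compute $\varphi_\tau$ for $\tau=T_A$, suppose that there are weights
$(p_y)_{y\in A}$ of sum $1$ such that
\[
 g(x)=h(x)-\sum_{y\in A}p_yh(x-y)
\]
takes a constant value $k$ on $A$. The function $g$ is the limit of
$g_q(x)=\sum_yp_yr_q(y-x)-r_q(-x)$. For $y\in A$ we have $\tau\le T_y$,
so~\eqref{eq:laplace} and the strong Markov property give
$r_q(y-x)=\bP_x[\ce^{-q\tau}r_q(y-X_\tau)]$. Together with~\eqref{eq:dynkin},
this yields
\[
 \bP_x\Big[\int_0^\tau\ce^{-qs}\,\cd L_s\Big]
 =\bP_x[\ce^{-q\tau}g_q(X_\tau)]-g_q(x).
\]
As $X_\tau$ lies in the finite set $A$, letting $q\to0+$ gives
$\bP_x[L_\tau]=k-g(x)$. Hence $c_\tau<\infty$ and $\varphi_\tau=g-g(0)$.

For $A=\{a\}$, the weight $p_a=1$ qualifies. By~\eqref{eq:slope},
\[
 \varphi_{T_a}(x)=h(x)-\{h(x-a)-h(-a)\}\longrightarrow h^{(\pm1)}(x)
 \qquad\text{as } a\to\pm\infty.
\]

For $A=\{a,-b\}$, take $p_a=p$ and $p_{-b}=1-p$. The condition $g(a)=g(-b)$
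reads
\begin{equation}\label{eq:p}
 p\,\{h(a+b)+h(-a-b)\}=h(a+b)+h(-b)-h(a).
\end{equation}
By subadditivity, the right side lies between $0$ and the expression in
braces. So~\eqref{eq:p} has a solution $p\in[0,1]$, and
\begin{equation}\label{eq:convex}
 \varphi_\tau=p\,\varphi_{T_a}+(1-p)\,\varphi_{T_{-b}}.
\end{equation}
If $m^2=\infty$, then $\varphi_{T_a}$ and $\varphi_{T_{-b}}$ both tend to
$h=h^{(\gamma)}$, and so does $\varphi_\tau$. If $m^2<\infty$,
divide~\eqref{eq:p} by $a+b$. Theorem~\ref{Thm:slope} gives
$p=\frac b{a+b}+o(1)\to\frac{1+\gamma}2$, and hence
$\varphi_\tau\to\frac{1+\gamma}2h^{(1)}+\frac{1-\gamma}2h^{(-1)}=h^{(\gamma)}$.
\end{proof}

\begin{Lem}\label{Lem:law}
For each of the three clocks, the function
$\Phi_\tau(x,l)=c_\tau\bP_x[f(l+L_\tau)]$ is given by
\[
 \Phi_\tau(x,l)=\varphi_\tau(x)f(l)
 +\Big(1-\frac{\varphi_\tau(x)}{c_\tau}\Big)
 \int_0^\infty\ce^{-u/c_\tau}f(l+u)\,\cd u.
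\]
\end{Lem}

\begin{proof}
Under $\bP$ we have $\eta_0=0<\tau$, so $L_\tau>0$. Since
$\{L_\tau>l\}=\{\eta_l<\tau\}$, the lack of memory at $\eta_l$ gives
$\bP(L_\tau>l+u)=\bP(L_\tau>l)\bP(L_\tau>u)$. Thus $L_\tau$ is exponential with
mean $c_\tau$ under $\bP$. Under $\bP_x$, it vanishes on $\{\tau\le T_0\}$ and
has this exponential law given $\{T_0<\tau\}$. The formula follows
from~\eqref{eq:phi}.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:penal}}\label{Subsec:pf-penal}
\begin{proof}
By Lemmas~\ref{Lem:phi} and~\ref{Lem:law}, for all $y\in\bR$ and $l\ge0$,
\begin{equation}\label{eq:Phi}
 \Phi_\tau(y,l)\longrightarrow h^{(\gamma)}(y)f(l)+\int_l^\infty f(u)\,\cd u.
\end{equation}
The lack of memory at time $t$ provides the versions
\begin{align*}
 N^\tau_t&=1_{\{t<\tau\}}\Phi_\tau(X_t,L_t),&
 M^\tau_t-N^\tau_t&=c_\tau f(L_\tau)1_{\{\tau\le t\}}&&(\tau=T_A),\\
 N^\tau_t&=\ce^{-qt}\Phi_\tau(X_t,L_t),&
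 M^\tau_t-N^\tau_t&=qr_q(0)\int_0^t\ce^{-qs}f(L_s)\,\cd s&&(\tau=\bm e_q).
\end{align*}
In the first line, $\tau>t$ eventually along every path. In the second line,
$qr_q(0)\to0$, and $\int_0^tf(L_s)\,\cd s$ is a.s.\ finite: its mean is at most
$\ce^t\bP_x[f(L_{\bm e_1})]$, which is finite by Lemma~\ref{Lem:law}.
Thus~\eqref{eq:Phi} shows that $N^\tau_t$ and $M^\tau_t$ converge a.s.\ to
$M^{(\gamma)}_t$.

By~\eqref{eq:Phi} and Theorem~\ref{Thm:mart},
\[
 \bP_x[N^\tau_t]\le\bP_x[M^\tau_t]=\Phi_\tau(x,0)\longrightarrow
 M^{(\gamma)}_0=\bP_x[M^{(\gamma)}_t].
\]
By Fatou's lemma, $\bP_x[N^\tau_t]$ has the same limit. Scheff\'e's lemma now
gives both convergences in $\cL^1(\bP_x)$. Finally, the left side
of~\eqref{eq:penal} equals $\bP_x[F_tM^\tau_t]/\bP_x[M^\tau_t]$,
so~\eqref{eq:penal} follows.
\end{proof}

\section{Appendix: The integral representation when $m^2=\infty$}
\label{Sec:app}
Whether~\eqref{eq:repre} holds for infinite variance is left open
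in~\cite[Remark 1.9]{TY}. Averaging shows that it does as an improper integral
at the origin. We make no claim about absolute convergence.

\begin{Prop}
If $m^2=\infty$, then for every $x\in\bR$,
\[
 h(x)=\lim_{\varepsilon\to0+}\frac1\pi\int_\varepsilon^\infty
 \Re\Big(\frac{1-\ce^{\ci\lambda x}}{\varPsi(\lambda)}\Big)\,\cd\lambda.
\]
\end{Prop}

\begin{proof}
Let $W$ have the Fej\'er density, whose characteristic function is
$(1-|\lambda|)^+$. Express $D_q(0)-\bP[D_q(W/\varepsilon)]$
by~\eqref{eq:fourier} and let $q\to0+$, using~\eqref{eq:psi}
and~\eqref{eq:bound}. We obtain
\[
 h(x)-\bP[D(W/\varepsilon)]=\frac1\pi\int_0^\infty
 \Big(1\wedge\frac\lambda\varepsilon\Big)
 \Re\Big(\frac{1-\ce^{\ci\lambda x}}{\varPsi}\Big)\,\cd\lambda.
\]
The function $D(y)=h(x+y)-h(y)$ is bounded and vanishes at infinity, so the
left side tends to $h(x)$ as $\varepsilon\to0+$. On the right side, the
contribution of $(0,\varepsilon)$ has modulus at most
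$|x|\sup_{0<\lambda<\varepsilon}\lambda^2/|\varPsi|$. This tends to $0$
by~\eqref{eq:psi}.
\end{proof}

\end{document}
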